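\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Pm{\mathcal{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Rm{\mathcal{R}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pop}{pop}

\title{Almost Cubic Lower Bounds for Boolean Matrix Multiplication\\ with Arbitrary Partitions and Graph Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Kouck\'y and Saks (2018) proved a lower bound of $n^{7/3}/2^{O(\sqrt{\log n})}$ for Boolean matrix multiplication (BMM) in a model that cuts rows into intervals, then takes unions, and then concatenates. They asked for a model as powerful as the known combinatorial algorithms. We extend their model by allowing arbitrary sets of columns and any order of operations, subject to a condition that holds whenever no row is added twice to the same union. In the extended model every product has cost at most $n^3/2^{\Omega(\sqrt{\log n})}$, which matches the fastest known combinatorial algorithm. Our main result is that some products still have cost at least $n^3/2^{O(\log^{2/3} n)}$. We prove the same lower bound for the graph decomposition method behind the fastest algorithms, whatever notion of regularity it uses. The hard instances are intersection graphs of random affine subspaces over $\F_2$.
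\end{abstract}

\section{Introduction}

In Boolean matrix multiplication we are given an $A\times B$ matrix $\Pm$ and a $B\times C$ matrix $\Q$, where $|A|=|B|=|C|=n$. Reading them as a graph with three layers, we must find all pairs in $A\times C$ that are joined by a path through $B$. Algebraic algorithms have done this in truly subcubic time since Strassen \cite{Strassen}. It is conjectured that ``combinatorial'' algorithms cannot.

For fifty years, combinatorial algorithms saved only powers of $\log n$ over the cubic bound \cite{ADKF,BW,Chan,Yu}. Abboud, Fischer, Kelley, Lovett and Meka \cite{AFKLM} then reached time $n^3/2^{\Omega(\log^{1/7}n)}$ by decomposing the graph into pieces that are sparse or regular. Cui, Liu and Woodruff \cite{CLW} recently improved this to $n^3/2^{\Omega(\sqrt{\log n})}$.

A lower bound needs a formal model. The models for which lower bounds have been proved \cite{Angluin,DKS} contain the Four Russians Algorithm \cite{ADKF}, but not the later algorithms, as both \cite{DKS} and \cite{AFKLM} point out. In this paper we prove an almost cubic lower bound in a model that is as fast as all of these algorithms.

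\subsection{Combinatorial models}

In Angluin's model \cite{Angluin}, the rows of the product are built as unions of rows of $\Q$, and one counts the unions. Das, Kouck\'y and Saks \cite{DKS} charge a union by the number of ones in its sparser operand, and charge only a unit when the same two vectors are united again. For circuits of unions alone they prove a lower bound of $n^3/2^{O(\sqrt{\log n})}$. Their main model also lets rows be cut into intervals and concatenated at unit cost, with all partitions before the unions and all concatenations after them. They call such circuits \emph{witnesses}, and their main theorem is a lower bound of $n^{7/3}/2^{O(\sqrt{\log n})}$ on the cost of a witness.

The later algorithms work on sets of columns chosen according to the input, and they do so recursively. We therefore let a piece of a row live on an arbitrary set of columns, and we let the gates come in any order. Operations on intervals keep their unit cost. Any other partition or concatenation costs the length of its result. A union counts as repeated if its operands, including their gaps, are translates of earlier ones.

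We impose one condition, which we call being \emph{rectangular} (Section~\ref{sec-model}). It holds for every witness of \cite{DKS}, even with the gates in arbitrary order. It also holds for every witness that unites only disjoint sets of rows, and for every witness that computes each output row by a formula.

\begin{theorem}[Informal statement]\label{i-main}
Some products of $n\times n$ matrices require rectangular witnesses of cost $n^3/2^{O(\log^{2/3}n)}$.
\end{theorem}

This contains the main theorem of \cite{DKS}, with $3-o(1)$ in place of $7/3$. Its point, however, is that it holds in a model where super-polylogarithmic savings are always available.

\begin{theorem}[Informal statement]\label{i-upper}
Every product of $n\times n$ matrices has a rectangular witness of cost $n^3/2^{\Omega(\sqrt{\log n})}$.
\end{theorem}

Our argument also applies directly to the method of \cite{AFKLM,CLW}. Those algorithms reduce BMM to triangle detection and partition the paths formed by two sides of the tripartite graph into pieces. On a triangle-free input they search each piece exhaustively, starting from its sparsest side.

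\begin{theorem}[Informal statement]\label{i-dec}
On some triangle-free graphs this method takes time $n^3/2^{O(\log^{2/3}n)}$, even if the best possible decomposition is supplied for free.
\end{theorem}

So no improvement of the decomposition theorem can make this method truly subcubic.

Our results fall short of a full answer in three ways. We do not close the gap between the exponents $1/2$ and $2/3$. We do not know whether Theorem~\ref{i-main} holds for witnesses that are not rectangular. Finally, Theorem~\ref{i-dec} does not cover decompositions that split the edge sets of all three sides.

\subsection{Our techniques}

The hard instances of \cite{DKS} come from Ruzsa--Szemer\'edi graphs \cite{RS}. Ours come from linear algebra. Let $r=\Theta(\log^{1/3}n)$. Each vertex of $B$ and $C$ is a list of $r$ random affine subspaces of $\F_2^{r^2}$, of dimension about $r$. We join $b$ to $c$ if their $i$-th subspaces meet for some $i$. A vertex $a\in A$ is a list of $r$ linear functionals. If these are $0$ on the subspaces of $b$ and $1$ on those of $c$, then $\Q_{b,c}=0$. Thus row $a$ of the product has many zeros, for a reason that is particular to $a$.

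To save work, a witness must obtain these zeros from all-zero submatrices of $\Q$ that serve many vertices $a$. We show that every large all-zero submatrix is due to separating functionals, drawn from short lists. In a shared submatrix these functionals differ from those of $a$. A second functional that is constant on the subspaces of both $b$ and $c$ doubles the chance that the two have a direction in common. This gives a nonnegative weight on pairs $(b,c)$ whose average is about $1$ over all the pairs that $a$ needs, and nearly $2$ or more over any large piece of shared work. Hence disjoint pieces of shared work cannot cover all the pairs (Lemma~\ref{l-key}).

The structure of all-zero submatrices comes from a sampling lemma for random subspaces with failure probability $2^{-\Omega(r^2)}$. Over the $r$ coordinates this becomes $2^{-\Omega(r^3)}$, enough for a union bound over the vertices. All densities, on the other hand, are $2^{-O(r^2)}$. This is the source of the exponent $2/3$.

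The random deletion of edges, and the plan of bounding how often a union can be reused, come from \cite{DKS}. The sampling lemma is a relative of the level-one inequality for global functions of linear maps \cite{EKL,EvKL}; we give a direct proof. The weight plays the part of the ``joker'' distribution of Chakrabarti and Regev \cite{CR}. The choice of instance is suggested by the quadratic communication complexity of subspace intersection \cite{LSWW,SS}. The proof of Theorem~\ref{i-upper} adapts the methods of \cite{KM,KLM,AFKLM,CLW} to witnesses, and gives no faster algorithm.

\section{Notation and preliminaries}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $|v|$ is the number of ones in a vector $v$. Throughout, $n$ is large enough. We let $r$ be the least multiple of $100$ with $r^3\ge 10^5\log n$, and we set
\[
m=r^2,\qquad d=r/100,\qquad \ell=2^{2m}=2^{\Theta(\log^{2/3}n)} .
\]

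\subsection{Matrices}

We identify $C$ with $[n]$, and a binary matrix with the set of its ones. We write $\Gamma(a)=\{b:\Pm_{a,b}=1\}$. Row $b$ of $\Q$ is $\Q_b$, and $\row(\Q_S)=\bigvee_{b\in S}\Q_b$. The number of ones of $\Q$ in $S\times K$ is $e(S,K)$. A nonempty set of columns is \emph{scattered} if it is not an interval.

\subsection{Model}\label{sec-model}

\noindent{\bf Witness.}
A witness $W$ is an acyclic circuit with unrestricted fan-out. Each gate $g$ outputs a triple $(S_g,K_g,v_g)$, where $S_g\subseteq B$ and $K_g\subseteq C$ are nonempty and $v_g$ is the restriction of $\row(\Q_{S_g})$ to $K_g$. We usually omit $v_g$. There are four kinds of gates.
\begin{itemize}
\item An \emph{input gate} outputs $(\{b\},C)$. We may assume that there is at most one for each $b$.
\item A \emph{partition gate} turns $(S,K)$ into $(S,K')$, for an assigned set $K'\subseteq K$.
\item A \emph{union gate} turns $(S,K)$ and $(S',K)$ into $(S\cup S',K)$.
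\item A \emph{concatenation gate} turns $(S,K)$ and $(S,K')$ into $(S,K\cup K')$.
\end{itemize}
For every $a$ with $\Gamma(a)\ne\emptyset$, a designated \emph{output gate} must output $(\Gamma(a),C)$.

\smallskip\noindent{\bf Cost.}
Input and union gates have \emph{price} $1$. A partition or concatenation gate $g$ has price $1$ if the column sets of its operands and its result are all intervals, and price $|K_g|$ otherwise. Write $v_g$ as a word over $\{0,1,*\}$ running from $\min K_g$ to $\max K_g$, with $*$ at the columns outside $K_g$. The \emph{row-class} of a union gate is the set consisting of the words of its two operands and of its result. The cost of a row-class is the least number of ones in any of its words. Finally, $\cost(W)$ is the total price of the gates plus the total cost of the distinct row-classes. When all column sets are intervals, this is exactly the cost defined in \cite{DKS}.

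\smallskip\noindent{\bf Routes.}
Let $b\in\Gamma(a)$ and $c\in C$. The \emph{route} of $(a,b,c)$ starts at the output gate of $a$. From each gate it moves to the leftmost operand $g$ with $b\in S_g$ and $c\in K_g$, until it reaches the input gate of $b$. The sets $S_g$ can only shrink along a route. We call $W$ \emph{rectangular} if, for every $a$ and every union gate $g$ with $K_g$ scattered, the pairs $(b,c)$ for which the route of $(a,b,c)$ visits $g$ form a product set $Y_{a,g}\times D_{a,g}$.

\begin{proposition}\label{p-rect}
Each of the following conditions implies that $W$ is rectangular.
\begin{enumerate}
\item Every union gate works on an interval.
\item The two operands of every union gate have disjoint sets of rows.
\item There is at most one path from any union gate to any output gate.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case there is nothing to check. In the second, if the route of $(a,b,c)$ visits $g$ and $b'\in S_g$, then the route of $(a,b',c)$ makes the same moves until $g$. In the third, following one given path is a conjunction of conditions on $b$ alone and conditions on $c$ alone.
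\end{proof}

\subsection{Random flats}

Let $H$ be a finite vector space over $\F_2$. For $f:H\to\mathbb R$ and a linear functional $\xi$ on $H$, let $\hat f(\xi)=\E_z f(z)(-1)^{\xi(z)}$. For a map $\phi:\F_2^r\to H$, let $\E_\phi f$ be the average of $f(\phi(\lambda))$ over $\lambda\in\F_2^r$. For $f:H\to[0,1]$ put
\[
\Spec(f)=\{\xi:|\hat f(\xi)|\ge 2^{-r/5}\},\qquad f^\sharp=\sum_{\xi\in\Spec(f)}\hat f(\xi)(-1)^{\xi}.
\]
By Parseval's identity, $|\Spec(f)|\le 2^{2r/5}$ and $|f^\sharp|\le 2^{r/5}$ everywhere.

We use Edmonds' base packing theorem \cite{Edmonds}: a matroid on a set $J$ with rank function $\rho$ has two disjoint bases if $|J\setminus J'|\ge 2(\rho(J)-\rho(J'))$ for all $J'\subseteq J$.

\begin{lemma}\label{l-system}
Let $u:H\to\mathbb R$ satisfy $|u|\le T$ and $|\hat u|\le\eta$ everywhere, where $0<\eta\le T$. Let $(z_1,\dots,z_p)\in H^p$ be a uniformly random solution of $s$ homogeneous linear equations with coefficients in $\F_2$. Then $|\E\prod_j u(z_j)|\le T^{2s}\eta^{p-2s}$.
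\end{lemma}

\begin{proof}
By scaling, assume $T=1$. Let $h_j\in\F_2^s$ be the vector of coefficients of $z_j$, and let $\rho(J)$ be the rank of $(h_j)_{j\in J}$. Choose $J\subseteq[p]$ to maximize $|J|-2\rho(J)$. The maximum is at least $p-2s$. Maximality gives Edmonds' condition, so $J$ has disjoint bases $J_1,J_2$.

Condition on the $z_j$ with $j\notin J$; their factors are at most $1$ in absolute value. Expand the other factors in Fourier series. A tuple $(\xi_j)_{j\in J}$ contributes only if $\xi_j=\Lambda(h_j)$ for some linear map $\Lambda$. Such a tuple is determined by its entries on $J_1$, and also by its entries on $J_2$. Summing over these tuples, the conditional expectation is at most
\[
\eta^{|J|-2\rho(J)}\sum\ \prod_{j\in J_1}|\hat u(\xi_j)|\prod_{j\in J_2}|\hat u(\xi_j)|\ \le\ \eta^{|J|-2\rho(J)}\ \le\ \eta^{p-2s}
\]
in absolute value, by Cauchy--Schwarz and Parseval.
\end{proof}

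\begin{lemma}[Sampling]\label{l-sample}
Let $f:H\to[0,1]$. Let $\phi:\F_2^r\to H$ be a uniformly random linear map, or a uniformly random affine map. With probability at least $1-2^{-r^2/200}$ we have $|\E_\phi f-\E_\phi f^\sharp|\le\frac12\, 2^{-r/10}$.
\end{lemma}

\begin{proof}
Let $u=f-f^\sharp$, $\eta=2^{-r/5}$, $T=2/\eta$ and $p=r/10$, an even integer. The $p$-th moment of $\E_\phi u$ is the expectation of $\prod_j u(\phi(\lambda_j))$ over $\phi$ and independent uniform $\lambda_1,\dots,\lambda_p$. Let $s$ count the $\lambda_j$ that lie in the linear (respectively affine) span of their predecessors. Given the $\lambda_j$, the points $\phi(\lambda_j)$ are a uniform solution of $s$ homogeneous equations. Each $\lambda_j$ is counted in $s$ with probability at most $2^{p-r}$, whatever its predecessors are. By Lemma~\ref{l-system}, the moment is at most
\[
\eta^p\,\E\,(T/\eta)^{2s}\le \eta^p\bigl(1+2^{p-r}\cdot 4\cdot 2^{4r/5}\bigr)^p\le(2\eta)^p .
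\]
Markov's inequality bounds the failure probability by $(4\cdot2^{-r/10})^{p}\le 2^{-r^2/200}$.
\end{proof}

We need two consequences. A linear map $\psi:\F_2^r\to H$ is \emph{typical} for $f:H\to[0,1]$ if at most $2^d$ members $\xi$ of $\Spec(f)$ satisfy $\xi\circ\psi=0$, and
\begin{equation}\label{e-typical}
\Bigl|\E_\psi f-\sum_{\xi\in\Spec(f),\ \xi\circ\psi=0}\hat f(\xi)\Bigr|\le 2^{-r/10}.
\end{equation}
A \emph{flat} is an affine map $\phi:\F_2^r\to\F_2^m$, and $\dot\phi$ denotes its linear part. The flat is \emph{tame} for $U\subseteq\F_2^m$ if some affine subspace $V\supseteq\im\phi$ of codimension at most $d$ satisfies
\[
\bigl|\E_\phi 1_U-|U\cap V|/|V|\bigr|\le 2^{-r/10}.
\]
In that case we fix one such $V$, and let $\Xi(U,\phi)$ be the space of linear functionals that are constant on $V$. Otherwise we let $\Xi(U,\phi)=\{0\}$. In both cases $|\Xi(U,\phi)|\le2^d$.

\begin{lemma}\label{l-rare}
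For fixed $f$, a random linear map fails to be typical with probability at most $2^{-r^2/250}$. For fixed $U$, a random flat fails to be tame with probability at most $2^{-r^2/250}$.
\end{lemma}

\begin{proof}
If more than $2^d$ members of $\Spec(f)$ vanish on $\psi$, then $d$ linearly independent ones do. This has probability at most $2^{2rd/5}2^{-rd}$. Together with Lemma~\ref{l-sample}, this gives the first claim.

For the second, build a tree of affine subspaces of depth at most $d$ with root $\F_2^m$. Choose an origin in each node $V$, so that $V$ becomes a vector space, and let $f_V$ be the restriction of $1_U$ to $V$. If $V$ has depth less than $d$, its children are the two level sets of each nonzero $\xi\in\Spec(f_V)$. A random flat lies in a given node of depth $j$ with probability $2^{-(r+1)j}$, and it is then a uniform affine map into that node. So the expected number of nodes of depth $j$ that contain it is at most $2^{-3rj/5}$.

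Except with probability $2^{-3rd/5}+2\cdot2^{-r^2/200}$, the flat $\phi$ lies in no node of depth $d$, and it satisfies the conclusion of Lemma~\ref{l-sample} in every node that contains it. Let $V$ be a deepest such node. No nonzero member of $\Spec(f_V)$ is constant on $\phi$. Hence $\E_\phi f_V^\sharp$ is within $2^{-r/5}$ of $|U\cap V|/|V|$, and $\phi$ is tame.
\end{proof}

\begin{lemma}\label{l-separate}
Let $\phi,\phi'$ be tame for $U$, with $\im\phi\subseteq U$ and $\im\phi'\cap U=\emptyset$. Then some nonzero $\xi\in\Xi(U,\phi)$ is constant on $\im\phi'$.
\end{lemma}

\begin{proof}
Let $V,V'$ be the subspaces fixed for $\phi,\phi'$. Every point of $V\cap V'$ lies in $V\setminus U$ or in $V'\cap U$, so $|V\cap V'|\le2^{-r/10}(|V|+|V'|)$. A nonempty intersection would have size at least $2^{-d}\max(|V|,|V'|)$, which is larger. So $V$ and $V'$ are disjoint, and some functional takes different constant values on them.
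\end{proof}

\subsection{The hard matrices}\label{sec-hard}

All of the following choices are uniform and independent. Each $a\in A$ receives nonzero functionals $a_1,\dots,a_r$ on $\F_2^m$. Each $x\in B\cup C$ receives flats $x_1,\dots,x_r$. If $a_i\circ b_i\equiv0$ for all $i$, then $\Pm_{a,b}$ is a fair coin; otherwise $\Pm_{a,b}=0$. We set $\Q_{b,c}=1$ exactly when $\im b_i\cap\im c_i\ne\emptyset$ for some $i$. Let
\[
Z_a=\{c\in C:\ a_i\circ c_i\equiv1\text{ for all }i\}.
\]
Then $\Q$ is zero on $\Gamma(a)\times Z_a$. For $x\in\Gamma(a)\cup Z_a$, we regard $\dot x_i$ as a map into $\ker a_i$.

For $N\subseteq C$, let $U_i(N)$ be the complement of $\bigcup_{c\in N}\im c_i$. A vertex $x\in B\cup C$ is \emph{tame for $N$} if $x_i$ is tame for $U_i(N)$ for all but at most $d$ indices $i$. The pair $(N,b)$ \emph{names} $a$ if $a_i\in\Xi(U_i(N),b_i)$ for more than $d$ indices $i$. The \emph{weight} of $(b,c)$ is
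\[
w(b,c)=\frac1r\sum_{i=1}^r w_i(b,c),\qquad\text{where}\quad w_i(b,c)=2^{m-1}\Pr_{\lambda,\lambda'}\bigl[\dot b_i(\lambda)=\dot c_i(\lambda')\ne0\bigr].
\]

\begin{lemma}\label{l-good}
With probability $1-o(1)$ all of the following hold.
\begin{enumerate}
\item[(G1)] For every $N\subseteq C$, fewer than $\ell$ vertices are not tame for $N$. Every pair $(N,b)$ names fewer than $\ell$ vertices.
\item[(G2)] Let $a\in A$. For $i\in[r]$, let $f_i:\ker a_i\to[0,1]$ take rational values with denominators at most $n^2$. Then fewer than $\ell$ vertices $x\in\Gamma(a)\cup Z_a$ have more than $d$ indices $i$ with $\dot x_i$ not typical for $f_i$.
\item[(G3)] Any $\ell$ vertices of $B$ have fewer than $\ell$ common neighbors in $A$.
\item[(G4)] Every $N\subseteq C$ of size $\ell$ has fewer than $\ell^3$ translates in $C$ on which some row of $\Q$ is zero.
\item[(G5)] Let $a\in A$, and let $I\subseteq C$ be an interval of length $\ell^4$. Then $|Z_a\cap I|\ge\ell^3$. For every $i$ and every $\xi\notin\{0,a_i\}$, at most a $2^{2-r}$ fraction of the $c\in Z_a\cap I$ satisfy $\xi\circ\dot c_i=0$.
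\item[(G6)] For every $a$ we have $|\Gamma(a)|\ge n/\ell$, and $\sum_{b\in\Gamma(a)}w(b,c)\le1.1|\Gamma(a)|$ for all $c\in Z_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (G1) and (G2) we use three families of tests.
\begin{itemize}
\item For sets $U_1,\dots,U_r$, a vertex $x$ fails if more than $d$ of the $x_i$ are not tame for $U_i$.
\item For spaces $\Xi_1,\dots,\Xi_r$ of dimension at most $d$, a vertex $a$ fails if more than $d$ of the $a_i$ lie in $\Xi_i$.
\item Having fixed the functionals, take $a,f_1,\dots,f_r$ as in (G2). A vertex $x$ fails if every $\dot x_i$ maps into $\ker a_i$ and more than $d$ of them are not typical.
\end{itemize}
Each family has $n^{O(r2^m)}\le n^{\ell/2}$ tests. The vertices fail a given test independently, each with probability at most $2^r2^{-dr^2/250}\le n^{-2}$. Here we use Lemma~\ref{l-rare} and $2^d/(2^m-1)\le2^{-r^2/250}$. So some test is failed by $\ell$ vertices with probability at most $3n^{\ell/2}(2n)^\ell n^{-2\ell}=o(1)$.

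Because of the coins, (G3) fails with probability at most $n^{2\ell}2^{-\ell^2}=o(1)$.

Among $\ell^3$ translates of $N$ one can greedily pick $\ell$ disjoint ones. There are at most $(2n)^{3\ell}$ ways to choose $N$, these translates, and a row for each. Given the flats of $B$, the columns of $\Q$ are independent, and each entry is $1$ with probability at least $2^{-m}$. So (G4) fails with probability at most $(2n)^{3\ell}\exp(-\ell^22^{-m})=o(1)$.

For the rest, fix the functionals and let $p=2^{-r(r+1)}$. The two counts in (G5) have means $p\ell^4$ and $2^{-r}p\ell^4$, both larger than $2\ell^3$. The mean of $|\Gamma(a)|$ is $pn/2$. For $z\ne0$, the mean of $\sum_{b\in\Gamma(a)}\Pr_\lambda[\dot b_i(\lambda)=z]$ is at most $2^{1-m}pn/2$, and this bound exceeds $\sqrt n$. Each of these quantities is a sum of independent variables in $[0,1]$, and there are $n^{O(1)}$ of them. Chernoff bounds give (G5) and $|\Gamma(a)|\ge n/\ell$. They also show that the last sum is always at most $1.1\cdot2^{1-m}|\Gamma(a)|$. Averaging over $z=\dot c_i(\lambda')$ and over $i$ gives (G6).
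\end{proof}

In Sections~\ref{sec-dec} and~\ref{sec-main} we fix an outcome with these properties. There, a \emph{triple} means $(a,b,c)$ with $b\in\Gamma(a)$ and $c\in Z_a$. By (G5) and (G6), the number $M$ of triples satisfies
\begin{equation}\label{e-M}
M\ge n^3/(2\ell^2).
\end{equation}

For $c\in K\subseteq C$, let $\pop_K(c)$ be the minimum of $|\{c'\in K: z\in\im c'_i\}|$ over all $i\in[r]$ and $z\in\im c_i$.

\begin{lemma}\label{l-pop}
If $c\in K$ and $\Q_{b,c}=1$, then $\Q_b$ has at least $\pop_K(c)$ ones in $K$. For every $q\ge0$, at most $r2^mq$ columns $c\in K$ have $\pop_K(c)\le q$.
\end{lemma}

\begin{proof}
If $z\in\im b_i\cap\im c_i$, then $\Q_{b,c'}=1$ whenever $z\in\im c'_i$. For the second claim, each of the $r2^m$ pairs $(i,z)$ attains the minimum for at most $q$ of the columns in question.
\end{proof}

\section{Decompositions}\label{sec-dec}

We begin with Theorem~\ref{i-dec}, which needs less bookkeeping. Consider a tripartite graph with sides $\Pm\subseteq A\times B$, $\Rm\subseteq A\times C$ and $\Q\subseteq B\times C$. A \emph{decomposition} is a list of pieces $(A_k,B_k,C_k,\Pm_k,\Rm_k)$, where $\Pm_k\subseteq\Pm\cap(A_k\times B_k)$ and $\Rm_k\subseteq\Rm\cap(A_k\times C_k)$. We require that each path formed by $(a,b)\in\Pm$ and $(a,c)\in\Rm$ has both its edges in exactly one piece. Different pieces may share vertices and edges. The cost of writing down piece $k$, and the cost of searching it from its sparsest side, are
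\[
\tau_k=|A_k||B_k|+|A_k||C_k|+|B_k||C_k|,\qquad
\sigma_k=\min\bigl\{|\Pm_k||C_k|,\ |\Rm_k||B_k|,\ e(B_k,C_k)|A_k|\bigr\}.
\]

\begin{theorem}\label{t-dec}
There is a triangle-free tripartite graph with $n$ vertices in each part for which every decomposition has $\sum_k(\tau_k+\sigma_k)\ge n^3/2^{O(\log^{2/3}n)}$.
\end{theorem}

The next definition describes zeros that are obtained by shared work. Let $b\in\Gamma(a)$. A set $Z\subseteq Z_a$ is \emph{explained for $(a,b)$} if there is a set $N\supseteq Z$ of columns such that $\Q_b$ is zero on $N$, the vertex $b$ is tame for $N$, and $(N,b)$ does not name $a$. Subsets of explained sets are explained.

\begin{lemma}\label{l-second}
Let $Z$ be explained for $(a,b)$. There are spaces $\Xi_i$, each of at most $2^d$ functionals vanishing on $\dot b_i$, with the following property. For all but $\ell$ columns $c\in Z$, there are at least $r-3d$ indices $i$ such that some $\xi\in\Xi_i\setminus\{0,a_i\}$ vanishes on $\dot c_i$. In particular, $Z$ is not of the form $Z_a\cap I$ for an interval $I\subseteq C$ of length $\ell^4$.
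\end{lemma}

\begin{proof}
Take $\Xi_i=\Xi(U_i(N),b_i)$. We have $\im b_i\subseteq U_i(N)$, and $\im c_i$ avoids $U_i(N)$ for $c\in Z$. By (G1), all but $\ell$ columns $c$ are tame for $N$. For such a column, discard the at most $3d$ indices at which $b_i$ is not tame, $c_i$ is not tame, or $a_i\in\Xi_i$. Apply Lemma~\ref{l-separate} at the remaining indices.

If $Z=Z_a\cap I$, this gives at least $r|Z|/2$ pairs $(c,i)$ with such a functional. But (G5) allows only $r2^d2^{2-r}|Z|$ of them.
\end{proof}

A \emph{chunk} is a pair $(a,Z)$ with $Z\subseteq Z_a$ and $|Z|=\ell^2$. When $a$ is clear we also call $Z$ a chunk.

\begin{lemma}\label{l-weight}
Let $(a,Z)$ be a chunk. All but at most $\ell$ of the vertices $b\in\Gamma(a)$ for which $Z$ is explained satisfy $\sum_{c\in Z}w(b,c)\ge1.8|Z|$.
\end{lemma}

\begin{proof}
Fix $i$, and let $H=\ker a_i$ and $T=2^{r/20}$. For $Z'\subseteq Z$ and $z\in H$ put
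\[
\nu_{Z'}(z)=\frac1{|Z|}\sum_{c\in Z'}\Pr_\lambda[\dot c_i(\lambda)=z].
\]
We first remove the points where $\nu_Z$ is large. Let $L_i=\{0\}\cup\{z:\nu_Z(z)>T/|H|\}$. This set has density at most $2/T$ in $H$, which also bounds all Fourier coefficients of $1_{L_i}$. Let $Z^i$ consist of the $c\in Z$ with $\dot c_i$ typical for $1_{L_i}$. By (\ref{e-typical}),
\[
\nu_{Z^i}(L_i)\le2^{d+1}/T+2^{-r/10}\le\gamma:=3\cdot2^{-r/25}.
\]
Define $f_i=(|H|/T)\,\nu_{Z^i}1_{H\setminus L_i}$. Its values lie in $[0,1]$ and have denominators at most $2^r\ell^2$. Let $\pi_i(\xi)=|\{c\in Z^i:\xi\circ\dot c_i=0\}|/|Z|$. Since $\pi_i(\xi)=\sum_z\nu_{Z^i}(z)(-1)^{\xi(z)}$, we have
\[
|T\hat f_i(\xi)-\pi_i(\xi)|\le\gamma\qquad\text{for every functional $\xi$ on $H$.}
\]

The functions $f_i$ depend only on the chunk. By (G2), all but $\ell$ vertices $b\in\Gamma(a)$ have $\dot b_i$ typical for $f_i$ for at least $r-d$ indices. Take such a $b$ for which $Z$ is explained, and such an index $i$. Let $\Xi'_i$ be the set of restrictions to $H$ of the functionals in the space $\Xi_i$ of Lemma~\ref{l-second}. Then
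\[
\frac1{|Z|}\sum_{c\in Z}w_i(b,c)\ \ge\ T\,\E_{\dot b_i}f_i\ \ge\sum_{\xi\in\Spec(f_i),\ \xi\circ\dot b_i=0}\pi_i(\xi)-2^d\gamma-T2^{-r/10}\ \ge\ \sum_{\xi\in\Xi'_i}\pi_i(\xi)-o(1).
\]
The last step uses that $\pi_i\ge0$, and that $\pi_i(\xi)\le T2^{-r/5}+\gamma$ for each of the at most $2^d$ members of $\Xi_i'$ outside $\Spec(f_i)$.

A column $c\in Z^i$ contributes $1/|Z|$ to the last sum through $\xi=0$. It contributes another $1/|Z|$ if some $\xi\in\Xi_i\setminus\{0,a_i\}$ vanishes on $\dot c_i$, because such a $\xi$ is nonzero on $H$. By Lemma~\ref{l-second}, and by (G2) applied to the functions $1_{L_i}$, all but $2\ell$ columns contribute twice for at least $r-5d$ indices. So the average weight is at least $2\cdot0.95\cdot(1-2/\ell)-o(1)\ge1.8$.
\end{proof}

Both of our lower bounds follow from the next lemma.

\begin{lemma}\label{l-key}
Let $\mathcal F$ be a set of chunks. Let $\mathcal T$ be a disjoint union of sets $\{a\}\times\{b\}\times Z$, where $(a,Z)\in\mathcal F$ and $Z$ is explained for $(a,b)$. Then $|\mathcal T|\le\frac23M+\ell^3|\mathcal F|$.
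\end{lemma}

\begin{proof}
The exceptional vertices of Lemma~\ref{l-weight} account for at most $\ell^3|\mathcal F|$ triples. The other triples of $\mathcal T$ have average weight at least $1.8$. Weights are nonnegative, and by (G6) all $M$ triples together have weight at most $1.1M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dec}]
Let $\Rm=\{(a,c):c\in Z_a\}$. The graph is triangle-free, and a decomposition partitions the triples. If $\sigma_k$ equals one of the first two terms in its definition, then piece $k$ has at most $\sigma_k$ triples, and we discard them.

In any other piece, let $N_j=\{c\in C_k:\pop_{C_k}(c)\ge2^j\}$ for $0\le j\le1+\log n$. For each $a\in A_k$ and each $j$, cut $\{c\in N_j:(a,c)\in\Rm_k\}$ into chunks, leaving over fewer than $\ell^2$ columns. This creates at most $\tau_k$ chunks. If $b\in B_k$ has $q$ ones in $C_k$, let $j(b)\ge0$ be least with $2^{j(b)}>q$. By Lemma~\ref{l-pop}, $\Q_b$ is zero on $N_{j(b)}$, and $|C_k\setminus N_{j(b)}|\le2r2^mq\le\ell q$.

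Discard the triples of the piece with $c\notin N_{j(b)}$; there are at most $\ell\sigma_k$. Also discard those for which $c$ is left over in $N_{j(b)}$, or $b$ is not tame for $N_{j(b)}$, or $(N_{j(b)},b)$ names $a$. By (G1) there are $O(\ell^2\tau_k)$ of them. The triples that remain in all the pieces form a set as in Lemma~\ref{l-key}. Hence $M/3\le O(\ell^3)\sum_k(\tau_k+\sigma_k)$, and (\ref{e-M}) finishes the proof.
\end{proof}

\section{Circuits with arbitrary partitions}\label{sec-main}

We now prove the main result.

\begin{theorem}\label{t-main}
There are $\Pm,\Q\in\{0,1\}^{n\times n}$ such that every rectangular witness for $\Pm\times\Q$ has cost at least $n^3/2^{O(\log^{2/3}n)}$.
\end{theorem}

Here is the plan. For each triple we look at the gate where $b$ first joins a large set of rows, and at a group of columns of that gate containing $c$. If the zeros in this group are not explained, we charge the triple to a gate or to a row-class. Otherwise we place it in a chunk and use Lemma~\ref{l-key}. Only the second step needs the witness to be rectangular.

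Fix a rectangular witness $W$ for the matrices of Section~\ref{sec-hard}. A gate $g$ is \emph{heavy} if $|S_g|\ge\ell$, and \emph{light} otherwise. A gate on a route of $a$ has $S_g\subseteq\Gamma(a)$. So by (G3), a heavy gate lies on routes of fewer than $\ell$ vertices $a$. The \emph{entry gate} of a triple is the last heavy gate on its route. It is a union gate, and $b$ belongs to a light operand of it. Therefore
\begin{equation}\label{e-entry}
\text{each gate is an entry gate for fewer than $2\ell^2$ pairs $(a,b)$.}
\end{equation}

Cut $C$ into consecutive \emph{blocks} of length $\ell^4$, the last one possibly shorter. We partition each column set $K$ into \emph{zones}. If $K$ is an interval, its zones are its nonempty intersections with the blocks. If $K$ is scattered, its zones are the nonempty sets $\{c\in K:2^j\le\pop_K(c)<2^{j+1}\}$, of which there are at most $1+\log n$. For every gate $g$,
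\begin{equation}\label{e-zones}
\text{the zones of $K_g$ that contain a one of $v_g$ have total size at most $\ell^4|v_g|$.}
\end{equation}
For an interval this is clear. For a scattered set, the first part of Lemma~\ref{l-pop} shows that all columns of these zones have $\pop_{K_g}(c)<2|v_g|$, and the second part bounds their number.

The \emph{zone of a triple} $(a,b,c)$ is the zone $\kappa$ that contains $c$ at its entry gate. The triple is \emph{chargeable} if $|Z_a\cap\kappa|\ge\ell$ and $Z_a\cap\kappa$ is not explained for $(a,b)$.

\subsection{The cost of chargeable triples}

\begin{lemma}\label{l-charge}
There are $O(\ell^9)(\cost(W)+n^2)$ chargeable triples.
\end{lemma}

\begin{proof}
Call $(g,c)$ an \emph{end} if $g$ is an input or output gate, or if an edge joins $g$ to a gate $g'$ such that $c\in K_g\cap K_{g'}$ has different zones at $g$ and $g'$. An edge into a union gate creates no ends. Consider an edge into a partition or concatenation gate. If all column sets of that gate and its operands are intervals, then $c$ must lie in one of two blocks. Otherwise the number of possible $c$ is at most the price of the gate. So there are at most $8\ell^4\cost(W)+2n^2$ ends.

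Let $(a,b,c)$ be chargeable, with zone $\kappa$. Take the maximal segment of its route that contains the entry gate and on which the zone of $c$ is $\kappa$. Let $t$ be the gate of this segment nearest to the output, and $s$ the gate nearest to the input. Then $t$ is heavy, $s$ is light, and both $(t,c)$ and $(s,c)$ are ends.

For $g$ on the segment, let $N_g$ be the set of zeros of $v_g$ in $\kappa$. Since $b\in S_g\subseteq\Gamma(a)$, the row $\Q_b$ is zero on $N_g$, and $N_g\supseteq Z_a\cap\kappa$. As the triple is chargeable,
\begin{equation}\label{e-names}
\text{if $b$ is tame for $N_g$, then $(N_g,b)$ names $a$.}
\end{equation}
We distinguish three cases, and use (G1) in each.

\smallskip\noindent{\bf Case 1: $b$ is not tame for $N_t$, or not tame for $\kappa$.}
The end $(t,c)$ determines both sets, so it leaves at most $2\ell$ choices for $b$. As $t$ is heavy, it leaves at most $\ell$ choices for $a$.

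\smallskip\noindent{\bf Case 2: $b$ is tame for $N_s$.}
The end $(s,c)$ determines $N_s$ and leaves at most $\ell$ choices for $b\in S_s$. By (\ref{e-names}), there are then at most $\ell$ choices for $a$.

\smallskip\noindent{\bf Case 3: neither of the above.}
Now $b$ is tame for $N_t$ but not for $N_s$. So the segment contains a gate $g$ and its operand $h$ such that $b$ is tame for $N_g$ but not for $N_h$. Since $N_g\ne N_h$, the gate $g$ is a union gate whose other operand has a one in $\kappa$. Since $b$ is tame for $\kappa$, we have $N_h\ne\kappa$, so $v_h$ also has a one in $\kappa$. We charge the triple to the row-class of $g$.

Consider a row-class of cost $q$ that is charged. Its result word has at least $\ell$ zeros, and wherever the class occurs, some row of $\Q$ is zero at these positions. By (G4), it occurs on fewer than $\ell^3$ column sets $K$. Fix $K$, and fix which of the at most three words is $v_h$. The zone $\kappa$ contains a one of the sparsest word, so by (\ref{e-zones}) there are at most $\ell^4q$ choices for $c$. This determines $\kappa$, $N_h$ and $N_g$. There are at most $\ell$ choices for $b$, which is not tame for $N_h$. There are then at most $\ell$ choices for $a$, which is named by $(N_g,b)$. So the class is charged at most $3\ell^9q$ times.

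\smallskip
Summing over the ends and the row-classes proves the lemma.
\end{proof}

\subsection{Chunk lemma}

\begin{lemma}\label{l-chunks}
There is a set $\mathcal F$ of at most $\ell^2\cost(W)$ chunks with the following property. Let $g$ be a heavy union gate on a route of $a$, with $K_g$ scattered, and let $\kappa$ be a zone of $K_g$. Then $Z_a\cap\kappa\cap D_{a,g}$ can be partitioned into sets $Z$ with $(a,Z)\in\mathcal F$ and fewer than $\ell^2$ leftover columns.
\end{lemma}

\begin{proof}
Fix $a$, and treat these gates in topological order, starting from the output. No such gate $g$ is the output gate, because $K_g$ is scattered. Pick $b\in Y_{a,g}$, and group the columns $c\in D_{a,g}$ by the gate $h$ that precedes $g$ on the route of $(a,b,c)$.

Suppose that $h$ is a union gate. Then $h$ is heavy and $K_h=K_g$, so $h$ has been treated. Its group is all of $D_{a,h}$, because $b\in Y_{a,h}$ and the move at $h$ depends only on $b$. We reuse the chunks of $Z_a\cap\kappa\cap D_{a,h}$, which miss fewer than $\ell^2$ of its columns. If $h$ is not a union gate, its group has at most $|K_h|=\price(h)$ columns.

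Cut the columns of $Z_a\cap\kappa\cap D_{a,g}$ that are not yet covered into new chunks and a leftover. This creates at most $\sum_h\price(h)$ chunks, where $h$ ranges over the gates that have $g$ as an operand. Each $g$ is treated for fewer than $\ell$ vertices $a$ and at most $1+\log n$ zones, and each $h$ has at most two operands. So $|\mathcal F|\le2\ell(1+\log n)\cost(W)$.
\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We start with all $M$ triples and remove them in three steps.
\begin{enumerate}
\item {\bf (Chargeable triples.)} By Lemma~\ref{l-charge}, there are $O(\ell^9)(\cost(W)+n^2)$ of them.
\item {\bf (Entry gates on intervals.)} Suppose that the entry gate of a triple works on an interval. If the zone of the triple has length $\ell^4$, then the triple is chargeable, by (G5) and Lemma~\ref{l-second}. An interval has at most two shorter zones. By (\ref{e-entry}), at most $4\ell^6\cost(W)$ such triples remain, and we remove them.
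\item {\bf (Leftover columns.)} Remove $(a,b,c)$ if $c$ is a leftover column of Lemma~\ref{l-chunks} at its entry gate. By (\ref{e-entry}), this removes at most $2\ell^4(1+\log n)\cost(W)$ triples.
\end{enumerate}
Let $(a,b,c)$ be a remaining triple, with entry gate $g$ and zone $\kappa$. Then $c$ lies in a chunk $Z$ of the partition of $Z_a\cap\kappa\cap D_{a,g}$. In particular $|Z_a\cap\kappa|\ge\ell$. The triple is not chargeable, so $Z_a\cap\kappa$ is explained for $(a,b)$, and so is $Z$.

For every $c'\in Z$, the route of $(a,b,c')$ visits $g$ and then moves to the same light operand. So this triple has the same entry gate, zone and chunk, and it remains too. The remaining triples therefore form a set as in Lemma~\ref{l-key}, and there are at most $\frac23M+\ell^5\cost(W)$ of them.

Altogether $M/3\le O(\ell^9)(\cost(W)+n^2)$. By (\ref{e-M}), $\cost(W)\ge\Omega(n^3/\ell^{11})-n^2$, which is $n^3/2^{O(\log^{2/3}n)}$.
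\end{proof}

\section{The upper bound}

In this section $\Pm$ and $\Q$ are arbitrary.

\begin{theorem}\label{t-upper}
Every product of two $n\times n$ Boolean matrices has a witness of cost $n^3/2^{\Omega(\sqrt{\log n})}$ in which the operands of each union gate have disjoint sets of rows.
\end{theorem}

Such a witness is rectangular by Proposition~\ref{p-rect}. The ones of the product that have many paths will come from repeated unions. For the other entries we use a decomposition in the manner of \cite{AFKLM}. As in \cite{CLW}, a loss in size is paid for by a gain in density, and overlap is controlled by a volume weighted by densities.

The \emph{measure} of $X'\times Y'\subseteq X\times Y$ is $|X'||Y'|/(|X||Y|)$. A graph $E\subseteq X\times Y$ of density $\alpha$ is \emph{$(\rho,\eta)$-spread} if its density in every rectangle of measure $\mu>0$ is at most $\rho\alpha\mu^{-\eta}$.

\subsection{Spread graphs}

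\begin{lemma}\label{l-peel}
Let $E\subseteq X\times Y$ have density at most $\alpha$, and let $0<\eta,\theta\le1/2$. Then $E$ can be partitioned into a remainder of density at most $\theta$ and at most $2\theta^{-1-1/\eta}$ graphs $E_j\subseteq X_j\times Y_j$ with the following properties. In $E_j$, all vertices of $X_j$ have the same degree $\alpha_j|Y_j|$. The graph $E_j$ is $(1/(1-\eta),\eta)$-spread in $X_j\times Y_j$. The measures $\mu_j$ of the $X_j\times Y_j$ satisfy $\sum_j\mu_j^{1-\eta/2}\sqrt{\alpha_j}\le3\sqrt\alpha$.
\end{lemma}

\begin{proof}
Let $q_j$ be the density of the edges that remain before step $j$, and stop when $q_j\le\theta$. Choose $X_j\times Y_j$ to maximize $\alpha'\mu_j^\eta$, where $\alpha'$ is its density of remaining edges. Then $\alpha'\mu_j^\eta\ge q_j$.

Deleting a vertex of $X_j$ does not increase the objective. So each vertex of $X_j$ has at least a fraction $1-(1-1/|X_j|)^{1-\eta}\ge(1-\eta)/|X_j|$ of the edges in the rectangle. Let $\alpha_j|Y_j|$ be the least of these degrees, and form $E_j$ by taking that many edges at each vertex of $X_j$. Then $\alpha_j\ge(1-\eta)\alpha'$, and spreadness follows from maximality.

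We have $q_j-q_{j+1}=\mu_j\alpha_j\ge\theta^{1+1/\eta}/2$, which bounds the number of steps. Finally,
\[
\mu_j^{1-\eta/2}\sqrt{\alpha_j}=\frac{\mu_j\alpha_j}{\sqrt{\alpha_j\mu_j^\eta}}\le\frac{q_j-q_{j+1}}{\sqrt{q_j/2}}\le3\bigl(\sqrt{q_j}-\sqrt{q_{j+1}}\bigr),
\]
and the sum telescopes.
\end{proof}

The next lemma is a version of the theorem of Kelley, Lovett and Meka \cite{KLM} on products of regular matrices.

\begin{lemma}\label{l-mix}
There is a constant $0<\delta<1/2$ such that the following holds for all integers $k\ge1$. Let $E\subseteq X\times Y$ and $F\subseteq X\times Z$ be $(1+\delta,\delta/k)$-spread, with densities $\alpha,\beta\ge4^{-k}$. There are $Y^*\subseteq Y$ and $Z^*\subseteq Z$, each omitting at most a $72^{-4}$ fraction, such that all but a $4^{-k}$ fraction of the pairs in $Y^*\times Z^*$ have at least $\alpha\beta|X|/4$ common neighbors.
\end{lemma}

\begin{proof}
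We take $\delta$ small enough. Let $Y^*$ consist of the vertices of degree at least $0.99\alpha|X|$, and define $Z^*$ likewise. If $Y^*$ omits a fraction $\varphi$, then spreadness on $X\times Y^*$ gives
\[
1\le0.99\varphi+(1+\delta)(1-\varphi)^{1-\delta}\le1+\delta-(0.01-\delta)\varphi.
\]
Hence $\varphi\le200\delta\le72^{-4}$.

For $b\in Y^*$, let $f_b:X\to\mathbb R$ be the indicator of its neighborhood, scaled to have mean $1$. Define $g_c$ for $c\in Z^*$ in the same way. Inner products below are averages over $X$. Put $G(b,b')=\langle f_b,f_{b'}\rangle$. Fix $b'$, and suppose that $G(b,b')\ge y$ for a fraction $\sigma$ of the $b\in Y^*$. These $b$ and the neighbors of $b'$ span a rectangle of measure at least $4^{-k-1}\sigma$ and density at least $0.99\alpha y$. Spreadness gives $\sigma\le(1.02/y)^{k/\delta}$. So for $q=2k+1$,
\[
\E\max(G-1,0)^q\le10^{-q}+2\cdot1.1^q(1.02/1.1)^{k/\delta}\le2\cdot10^{-q}.
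\]
For every $j$ we have $\E(G-1)^j=\|\E_b(f_b-1)^{\otimes j}\|^2\ge0$. As $q$ is odd, it follows that $\E|G-1|^q\le4\cdot10^{-q}$, and hence $\E(G-1)^{2k}\le4^{-2k}$. The same holds for the $g_c$. By Cauchy--Schwarz,
\[
\E_{b,c}\bigl(\langle f_b,g_c\rangle-1\bigr)^{2k}=\bigl\langle\E_b(f_b-1)^{\otimes2k},\ \E_c(g_c-1)^{\otimes2k}\bigr\rangle\le4^{-2k}.
\]
Thus $\langle f_b,g_c\rangle\ge1/2$ for all but a $4^{-k}$ fraction of the pairs, which proves the lemma.
\end{proof}

\subsection{The witness}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
Let $k\ge1$ be an integer. Put $\theta=4^{-k}$, $\eta'=\delta/(2k)$ and $\eta=\delta\eta'/100$.

\smallskip\noindent{\bf Entries with many paths.}
By random sampling, some $B_0\subseteq B$ of size $O(8^k\log n)$ contains a middle vertex for every pair $(a,c)$ joined by at least $8^{-k}n$ paths. For $h\in B_0$, let $K_h$ be the support of $\Q_h$, which we may assume is nonempty. Build $(\{b\},K_h)$ for all $b$. For each $a$ with $h\in\Gamma(a)$, compute $(\Gamma(a),K_h)$ by starting from $h$ and adding one row $b$ at a time. The running union is all ones, so the row-class depends only on $(h,b)$. All this costs $O(|B_0|n^2)$, and so do the final concatenations.

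Let $R(a)$ be the set of columns not yet covered for $a$. It remains to compute the pairs $(\Gamma(a),R(a))$, and we know that
\begin{equation}\label{e-few}
\sum_a e(\Gamma(a),R(a))\le8^{-k}n^3.
\end{equation}

\noindent{\bf States.}
A \emph{state} consists of sets $X\subseteq A$, $Y\subseteq B$, $Z\subseteq C$ and graphs $E\subseteq X\times Y$, $F\subseteq X\times Z$. Its \emph{tasks} are to compute the pairs of neighborhoods $(E(a),F(a))$ for $a\in X$; empty tasks are ignored. Let $\alpha|Y|$ and $\beta|Z|$ be the largest degrees of vertices of $X$ in $E$ and in $F$. Define the volume and the potential of the state by
\[
V=|X||Y||Z|/n^3,\qquad\Phi=V^{1-\eta/2}\sqrt{\alpha\beta}.
\]
The initial state has tasks $(\Gamma(a),R(a))$ and $\Phi\le1$.

A task $(S,K)$ can be done \emph{directly} at cost $O(|S||K|)$, by restricting each row to $K$ and uniting the results. Call a state \emph{thin} if $V^{\eta/2}\sqrt{\alpha\beta}\le2^{-k}$. We do the tasks of a thin state directly, at cost $O(n^3V\alpha\beta)=O(2^{-k}n^3\Phi)$. Any other state satisfies
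\begin{equation}\label{e-thick}
\alpha\beta\ge4^{-k},\qquad 2^{-2k/\eta}\le V\le2^k\Phi.
\end{equation}

\noindent{\bf Splitting a state that is not thin.}
Apply Lemma~\ref{l-peel} to $E$ with $\eta$. For each $j$, apply it to $F\cap(X_j\times Z)$ with $\eta'$. This gives graphs $F_{jl}$ on rectangles $X_{jl}\times Z_{jl}$, of measure $\nu_{jl}$ in $X_j\times Z$. The subtasks coming from the remainders are done directly, at cost $O(\theta n^3V)=O(2^{-k}n^3\Phi)$. The other subtasks form the \emph{children}
\[
\bigl(X_{jl},\ Y_j,\ Z_{jl},\ E_j\cap(X_{jl}\times Y_j),\ F_{jl}\bigr).
\]
There are $2^{O(k^2)}$ children, and their potentials satisfy
\[
\sum_{j,l}\Phi_{jl}\,\nu_{jl}^{-(\eta'-\eta)/2}\le9\Phi.
\]
Thin children are done directly. Among the others, we recurse on those with $\nu_{jl}^{-(\eta'-\eta)/2}\ge36$. Their total potential is at most $\Phi/4$.

Each remaining child has $\nu_{jl}^{-\eta}/(1-\eta)\le36^{\delta/25}/(1-\eta)\le1+\delta$. Restricting $E_j$ to $X_{jl}$ preserves its density, and $|X_{jl}|\ge\nu_{jl}|X_j|$. So both graphs of the child are $(1+\delta,\delta/k)$-spread, and Lemma~\ref{l-mix} gives $Y^*$ and $Z^*$. We call the part of the child on $Y^*\times Z^*$ \emph{terminal}. We recurse on its parts on $(Y_j\setminus Y^*)\times Z_{jl}$ and on $Y^*\times(Z_{jl}\setminus Z^*)$.

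For fixed largest degrees, the potential is proportional to $(|Y||Z|)^{(1-\eta)/2}$. So each of these two parts has potential at most $\Phi_{jl}/72$. Over all children this adds up to at most $\Phi/4$.

Thus the total potential at least halves from each level of the recursion to the next, and its sum over all levels is at most $2$. By (\ref{e-thick}), only $2^{O(k^2)}$ states are split. Each task is assembled from its subtasks by concatenations and disjoint unions, at cost $O(n)$ per subtask.

\smallskip\noindent{\bf Terminal parts.}
Consider a terminal part on $X_{jl}\times Y^*\times Z^*$, and let $V_{jl}$ be the volume of its child. Build $(\{b\},Z^*)$ for all $b\in Y^*$. For each task $(S,K)$, unite the rows of $S$ one by one on $Z^*$, and then restrict to $K$. This costs $O(n^2)+|X_{jl}|\,e(Y^*,Z^*)$. By Lemma~\ref{l-mix} and (\ref{e-thick}),
\[
|X_{jl}|\,e(Y^*,Z^*)\le4^{-k}n^3V_{jl}+4^{k+1}\sum_{\text{tasks }(S,K)}e(S,K).
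\]
Over all terminal parts, the first terms sum to $O(2^{-k}n^3)$, since $V_{jl}\le2^k\Phi_{jl}$. So do the second terms, by (\ref{e-few}), because the terminal tasks of one vertex $a$ are disjoint subrectangles of $\Gamma(a)\times R(a)$.

The whole witness costs $O(2^{-k}n^3)+2^{O(k^2)}n^2\log n$. Taking $k=\lfloor\varepsilon\sqrt{\log n}\rfloor$ for a small constant $\varepsilon>0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKLM} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett and R.~Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. \emph{STOC}, 2024. arXiv:2311.09095.

\bibitem{Angluin} D.~Angluin. The four Russians' algorithm for Boolean matrix multiplication is optimal in its class. \emph{SIGACT News} 8, 1976.

\bibitem{ADKF} V.~Arlazarov, E.~Dinic, M.~Kronrod and I.~Faradzhev. On economical construction of the transitive closure of a directed graph. \emph{Soviet Math. Doklady} 11, 1970.

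\bibitem{BW} N.~Bansal and R.~Williams. Regularity lemmas and combinatorial algorithms. \emph{Theory of Computing} 8, 2012.

\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{Chan} T.~M.~Chan. Speeding up the Four Russians algorithm by about one more logarithmic factor. \emph{SODA}, 2015.

\bibitem{CLW} P.~Cui, Y.~Liu and D.~P.~Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

\bibitem{DKS} D.~Das, M.~Kouck\'y and M.~Saks. Lower bounds for combinatorial algorithms for Boolean matrix multiplication. \emph{STACS}, 2018. arXiv:1801.05202.

\bibitem{Edmonds} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{EKL} D.~Ellis, G.~Kindler and N.~Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. \emph{STOC}, 2023.

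\bibitem{EvKL} S.~Evra, G.~Kindler and N.~Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. Preprint, 2024.

\bibitem{KLM} Z.~Kelley, S.~Lovett and R.~Meka. Explicit separations between randomized and deterministic number-on-forehead communication. \emph{STOC}, 2024.

\bibitem{KM} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. \emph{FOCS}, 2023.

\bibitem{LSWW} Y.~Li, X.~Sun, C.~Wang and D.~P.~Woodruff. On the communication complexity of linear algebraic problems in the message passing model. \emph{DISC}, 2014.

\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.

\bibitem{SS} A.~A.~Sherstov and A.~A.~Storozhenko. The communication complexity of approximating matrix rank. arXiv:2410.20094, 2024.

\bibitem{Strassen} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.

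\bibitem{Yu} H.~Yu. An improved combinatorial algorithm for Boolean matrix multiplication. \emph{ICALP}, 2015.

\end{thebibliography}

\end{document}
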